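\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\newcommand{\ccO}{\mathcal{O}}
\newcommand{\ccS}{\mathcal{S}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\codim}{codim}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}

\title{The second Chern class of manifolds with one apparent double point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, in every dimension, the manifolds with one apparent double point and Picard number one whose second Chern class is a half-integral multiple of the square of the hyperplane class. They are the twisted cubic, the four-dimensional linear sections of the spinor tenfold, and four homogeneous Legendrian varieties. In odd dimension the multiple may be any rational number, so the result covers all odd-dimensional such manifolds with $b_2=b_4=1$. The proof evaluates the second Chern character on surfaces produced by the secant map.
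\end{abstract}

{\footnotesize
\noindent\textbf{keywords:} apparent double point, secant line, Fano manifold, entry locus, Hilbert square, Chern character;

\noindent\textbf{AMS Mathematical Subject Classification 2020:} Primary: 14N05; Secondary: 14J45, 14N07, 14M17.}

\section{Introduction}

A smooth irreducible complex variety $X\subset\PP^{2n+1}$ of dimension $n$ has \emph{one apparent double point} if a general point of $\PP^{2n+1}$ lies on exactly one secant line of $X$. We then call $X$ an \emph{OADP manifold}. The standard examples of Picard number one (see \cite{CMR}) are:
\begin{enumerate}
\item[(A)] the twisted cubic in $\PP^3$;
\item[(B)] the smooth four-dimensional linear sections $X\subset\PP^9$ of the spinor tenfold $\mathbb S_5\subset\PP^{15}$;
\item[(C)] the homogeneous varieties $LG(3,6)\subset\PP^{13}$, $Gr(3,6)\subset\PP^{19}$, $\mathbb S_6\subset\PP^{31}$ and $E_7/P_7\subset\PP^{55}$, of dimensions $6$, $9$, $15$ and $27$.
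\end{enumerate}

\begin{problem}\label{problem}
Classify the OADP manifolds of Picard number one.
\end{problem}

The study of OADP varieties goes back to Severi \cite{Sev} and Edge \cite{Edg}. Russo \cite{Rus00} completed the classification of smooth surfaces. Ciliberto, Mella and Russo \cite{CMR} classified smooth threefolds, and proved that OADP manifolds are rational and linearly normal. In higher dimension, classifications are known under additional assumptions: for small degree or coindex \cite{CMR}, for manifolds with a twisted cubic through three general points \cite{PR}, and, very recently, for Legendrian manifolds \cite{Ye}. See \cite{CR} for an approach through tangential projections.

The problem also underlies the classification of manifolds with quadratic entry locus \cite{Rus09,IR}. When the secant variety of such a manifold fills the ambient space, a suitable linear section is an OADP manifold.

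Let $H$ be the hyperplane class and write $\equiv$ for numerical equivalence. In all the examples above, $2c_2(X)$ is an integral multiple of $H^2$. We solve Problem~\ref{problem} for manifolds with this property, with no restriction on dimension, degree or index.

\begin{thm}\label{thm-main}
Let $X\subset\PP^{2n+1}$ be an OADP manifold of Picard number one with $c_2(X)\equiv\lambda H^2$ for some $\lambda\in\QQ$. If $n$ is even, assume also that $2\lambda\in\ZZ$. Then $X$ is one of the varieties in \textup{(A)}, \textup{(B)} or \textup{(C)}.
\end{thm}

We do not remove the assumption on $c_2$, so Problem~\ref{problem} is not settled here in full. In odd dimension the assumption holds automatically when $b_4(X)=1$. Since $b_4(Gr(3,6))=2$, we obtain:

\begin{cor}
The only odd-dimensional OADP manifolds with $b_2=b_4=1$ are $\mathbb S_6$ and $E_7/P_7$.
\end{cor}

The theorem also applies to secant defective manifolds. Let $X\subsetneq\PP^{2n+1-s}$, with $s\ge1$, be an $n$-dimensional manifold whose secant lines fill the ambient space. It has \emph{quadratic entry locus} if the secant lines through a general point sweep a $\PP^{s+1}$ which meets $X$ in a quadric hypersurface.

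\begin{thm}\label{thm-qel}
Let $X$ be such a manifold with quadratic entry locus. Assume that $\Pic X=\ZZ H$ and that $2c_2(X)$ is numerically an integral multiple of $H^2$. Then $X$ is a quadric, a linear section of $Gr(2,5)\subset\PP^9$, or a linear section of $\mathbb S_5\subset\PP^{15}$.
\end{thm}

In \S\ref{sec-prelim} we fix notation and describe the space of pointed secant lines.

In \S\ref{sec-divisors} we show that the secant map contracts exactly two divisors, and deduce that the index of $X$ is at least $n/2$. The comparison of two bases of a Picard group used there is the method of Ein and Shepherd-Barron for special Cremona transformations \cite{ESB}; see also \cite{CK}.

In \S\ref{sec-chern} we compute the second Chern character of $X$ on surfaces coming from the secant map. The extremal index $n/2$ needs a separate argument, based on the Hodge index theorem.

In \S\ref{sec-class} we prove Theorems~\ref{thm-main} and~\ref{thm-qel}.

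\section{Preliminaries}\label{sec-prelim}

Projective bundles parametrise one-dimensional subspaces. We write divisor classes additively and omit obvious pull-backs. The only OADP curve is the twisted cubic, so we exclude curves from now on.

\begin{notation}\label{notation}
Unless stated otherwise, $X\subset\PP^N$ is an OADP manifold of Picard number one and dimension $n\ge2$, with $N=2n+1$. By \cite{CMR} it is rational and linearly normal. Hence $\Pic X=\ZZ A$ with $A$ ample, and
\[
H=\rho A,\qquad -K_X=iA
\]
for positive integers $\rho$ and $i$. We call $i$ the \emph{index} of $X$.
\end{notation}

We will recognise the manifolds in (B) and (C) by two known results.

\begin{thm}[Mukai \cite{Muk}]\label{thm-mukai}
Let $Y$ be a Fano manifold of dimension $m\ge4$ whose Picard group is generated by a very ample class $H$. If $-K_Y=(m-2)H$ and $H^m=12$, then $|H|$ embeds $Y$ as a linear section of $\mathbb S_5\subset\PP^{15}$.
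\end{thm}

\begin{thm}[Pirio, Russo {\cite[\S5]{PR}}]\label{thm-pr}
Let $Y\subset\PP^{2m+1}$ be a smooth irreducible non-degenerate variety of dimension $m\ge2$. Assume that three general points of $Y$ lie on an irreducible rational cubic curve contained in $Y$. Then $Y$ is a rational normal scroll, a Segre product of $\PP^1$ and a quadric, or one of the varieties in \textup{(C)}.
\end{thm}

\subsection{Pointed secant lines}

Let $M$ be the Hilbert scheme of length two subschemes of $X$. Let $\wt M$ be the blow-up of the diagonal in $X\times X$, with exceptional divisor $E$ and projections $p_1,p_2\colon\wt M\to X$. Put $h_j=p_j^*H$. The natural map $q\colon\wt M\to M$ is a double cover of smooth varieties. Its branch divisor $B$ has class $2\eta$, where $q^*\eta=E$.

The class $p_1^*A+p_2^*A$ descends to a nef class $A_M$ on $M$, and we set $H_M=\rho A_M$. Since $M$ is unirational, $\Pic M$ is torsion free, so $q^*$ embeds it into the invariant part of $\Pic\wt M$. Therefore
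\[
\Pic M=\ZZ A_M\oplus\ZZ\eta,\qquad K_M=-iA_M+(n-2)\eta .
\]

The lines spanned by the subschemes define a rank two subbundle $\ccS\subset\ccO_M^{N+1}$. It fits into an exact sequence
\begin{equation}\label{equ-S}
0\to\ccO(-h_1)\to q^*\ccS\to\ccO(E-h_2)\to0,
\end{equation}
and into the same sequence with the indices exchanged. Let $P=\PP(\ccS)$, with projection $\pi\colon P\to M$ and \emph{secant map} $f\colon P\to\PP^N$. Put $\zeta=f^*\ccO(1)$. A general secant line is not trisecant, so the OADP property says that $f$ is birational.

Let $\Xi\subset P$ be the universal subscheme. It is a prime divisor isomorphic to $\wt M$, and $f(\Xi)=X$. On $\wt P=P\times_M\wt M$ it pulls back to the sum of two sections of $\wt P\to\wt M$. By \eqref{equ-S} their classes are
\begin{equation}\label{equ-sections}
\zeta+E-h_2\quad\text{and}\quad\zeta+E-h_1 .
\end{equation}
Hence
\begin{equation}\label{equ-Xi}
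\Xi=2\zeta-L,\qquad\text{where } L:=H_M-2\eta .
\end{equation}
The relative tangent bundle of $\pi$ has class
\begin{equation}\label{equ-Tpi}
T_\pi=2\zeta+c_1(\ccS)=2\zeta-H_M+\eta=\Xi-\eta .
\end{equation}
Together with the formula for $K_M$, this gives
\begin{equation}\label{equ-K}
K_P-f^*K_{\PP^N}=n\,\Xi+\bigl(\rho(n+1)-i\bigr)A_M-(n+3)\eta .
\end{equation}

We will use a standard fact about discrepancies. Consider a divisor over a smooth variety whose centre has codimension $r$. Its discrepancy is at least $r-1$, with equality only for the exceptional divisor of the blow-up of the generic point of the centre.

\section{Divisors contracted by the secant map}\label{sec-divisors}

No assumption on $c_2(X)$ is made in this section.

\begin{lemma}\label{lem-two}
Besides $\Xi$, the map $f$ contracts exactly one prime divisor $F$. We have $F=\pi^{-1}(D)$ for a prime divisor $D\subset M$, and
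\[
K_P-f^*K_{\PP^N}=n\,\Xi+aF
\]
for an integer $a\ge1$. If $D=dA_M-u\eta$, then
\begin{equation}\label{equ-adu}
ad=\rho(n+1)-i,\qquad au=n+3,\qquad \rho u-2d=\pm1 .
\end{equation}
\end{lemma}

\begin{proof}
The group $\Pic P$ has rank three, and it is freely generated by $\zeta$ and the $f$-exceptional prime divisors. So there are two of these, $\Xi$ and $F$. Their discrepancies $b$ and $a$ satisfy $b\ge\codim X-1=n$ and $a\ge1$.

Let $\ell$ be a fibre of $\pi$. Intersecting \eqref{equ-K} with $\ell$ gives $2n=2b+a(F\cdot\ell)$. Thus $b=n$ and $F\cdot\ell=0$, so $F$ is the preimage of a prime divisor $D$. The first two equalities in \eqref{equ-adu} now follow from \eqref{equ-K}.

Modulo $\zeta$, the classes $\Xi$ and $F$ become $-L$ and $D$. Hence $L$ and $D$ form a basis of $\Pic M$, which is the third equality.
\end{proof}

Since $u>0$, we have $D\ne B$. So $D$ comes from a symmetric divisor on $X\times X$ of bidegree $(d,d)$, and $d\ge1$. For general $x\in X$ let $D_x\in|dA|$ be the fibre of this divisor over $x$. Put $W=f(F)$.

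\begin{lemma}\label{lem-blowup}
The variety $W$ is not contained in $X$, and it has codimension $a+1$ in $\PP^N$. Over a neighbourhood of a general point of $W$, the map $f$ is the blow-up of $W$.
\end{lemma}

\begin{proof}
Suppose $W\subset X$. Then the lines joining $x$ to the points of $D_x$ lie in $X$, so $D_x$ is contained in the projective tangent space at $x$. The ample divisors $D_x$ and $D_y$ meet, so two general tangent spaces meet. This contradicts Terracini's lemma, because the secant variety has dimension $2n+1$.

Let $r=\codim W$, so that $a\ge r-1$. Let $F'$ be the exceptional divisor of the blow-up of the generic point of $W$. Suppose $F'\neq F$ as valuations. Then the centre of $F'$ on $P$ has codimension at least two and lies in $F$. So the discrepancy of $F'$ over $\PP^N$ is at least $1+a\ge r$, whereas it equals $r-1$. Hence $F'=F$ and $a=r-1$.

Over the complement of $X$ and of the singular locus of $W$, the variety $P$ and the blow-up of $W$ are therefore isomorphic in codimension one. On each of them $F$ is the only exceptional divisor, so $-F$ is relatively ample. Thus they are isomorphic.
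\end{proof}

\begin{prop}\label{prop-numerics}
We have $\Pic X=\ZZ H$ and
\begin{equation}\label{equ-numerics}
u=2d+1,\qquad a=2i-n+1,\qquad n+3=a(2d+1).
\end{equation}
In particular $i\ge n/2$. Moreover $\eta=dL-D$.
\end{prop}

\begin{proof}
Let $T\simeq\PP^a$ be the fibre of $f$ over a general point of $W$, and let $\ell\subset T$ be a line. Then $\zeta\cdot\ell=\Xi\cdot\ell=0$ and $F\cdot\ell=-1$. Put $\alpha=A_M\cdot\ell\ge0$. By \eqref{equ-Xi} we have $2\eta\cdot\ell=\rho\alpha$, so $D\cdot\ell=-1$ reads $\alpha(\rho u-2d)=2$. Thus the sign in \eqref{equ-adu} is positive, $\rho$ is odd, and
\[
a=a(\rho u-2d)=2i-\rho(n-1).
\]

Suppose $\rho\ge3$. If $n\ge3$, then $i\ge(3n-2)/2>n$, so $X\simeq\PP^n$ by the Kobayashi--Ochiai theorem \cite{KO}. If $n=2$, then $X\simeq\PP^2$ in any case. Linear normality gives $2n+2=\binom{n+\rho}{n}\ge\binom{n+3}{3}$, which is false for $n\ge2$.

So $\rho=1$, and all the formulas follow.
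\end{proof}

For the manifolds in (B) we have $(a,d)=(1,3)$. For those in (C) we have $d=1$ and $a=3,4,6,10$.

\begin{rem}
On $T$ we have $\eta=\ccO(1)$. So the double cover of $T$ induced by $q$ is a quadric of dimension $a$, and $h_1$ restricts to its hyperplane class. If $a\ge2$, any two points of this quadric are joined by two lines on it. In this case $D_x$ is swept by chains of two lines starting at $x$.
\end{rem}

\section{The second Chern character}\label{sec-chern}

Put $P^\circ=P\setminus\Xi$ and $h=\zeta+\eta$. By \eqref{equ-Xi} and Proposition~\ref{prop-numerics}, on $P^\circ$ we have
\begin{equation}\label{equ-open}
\eta=2d\,\zeta-F,\qquad h=u\zeta-F,\qquad 2h=H_M .
\end{equation}
Define a codimension two class on $P$ by
\begin{equation}\label{equ-Gamma}
\Gamma:=\ch_2(T_P)+i\,h\eta-\frac{n+5}{2}\,\eta^2 .
\end{equation}

\begin{lemma}\label{lem-Gamma}
Assume $\ch_2(T_X)\equiv\beta H^2$. Then every complete surface $S\subset P^\circ$ satisfies
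\[
\Gamma\cdot S=2\beta\,h^2\cdot S .
\]
\end{lemma}

\begin{proof}
Write $T_j=p_j^*T_X$. The blow-up \cite[Lemma~15.4]{Ful} and the double cover give exact sequences on $\wt M$:
\begin{gather*}
0\to T_{\wt M}\to T_1\oplus T_2\to (T_1|_E)/\ccO_E(E)\to0,\\
0\to T_{\wt M}\to q^*T_M\to\ccO_E(2E)\to0 .
\end{gather*}
So in the Grothendieck group
\[
[q^*T_M]=[T_1(-E)]+[T_2]+[\ccO(2E)]-[\ccO].
\]

Now restrict to the preimage of $P^\circ$ in $\wt P$. There $h_1=h_2=h$ by \eqref{equ-sections}, and $T_\pi=\ccO(-E)$ by \eqref{equ-Tpi}. Hence $\ch_2(T_P)$ pulls back to
\[
\ch_2(T_1)+\ch_2(T_2)-i\,hE+\Bigl(\frac n2+2+\frac12\Bigr)E^2 .
\]
In other words, $\Gamma$ pulls back to $\ch_2(T_1)+\ch_2(T_2)$.

Let $\wt S$ be the flat pull-back of $S$ to $\wt P$. The projection formula gives
\[
2\,\Gamma\cdot S=\beta\,(h_1^2+h_2^2)\cdot\wt S=4\beta\,h^2\cdot S .\qedhere
\]
\end{proof}

If $c_2(X)\equiv\lambda H^2$, the lemma applies with
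\begin{equation}\label{equ-beta}
2\beta=i^2-2\lambda .
\end{equation}

\subsection{Index greater than half the dimension}

\begin{prop}\label{prop-large}
If $c_2(X)\equiv\lambda H^2$ and $i>n/2$, then $d=1$.
\end{prop}

\begin{proof}
Here $a\ge2$. We apply Lemma~\ref{lem-Gamma} to two surfaces.

First let $S$ be a plane in a general fibre $T\simeq\PP^a$ of $F\to W$. On $T$ we have $\zeta=0$ and $h=\eta=\ccO(1)$. By Lemma~\ref{lem-blowup}, the normal bundle of $T$ in $P$ is an extension of $\ccO(-1)$ by a trivial bundle. So $\ch_2(T_P)\cdot S=(a+2)/2$. Using $2i=n+a-1$, we get
\[
2\beta=\Gamma\cdot S=\frac{a+2}{2}+i-\frac{n+5}{2}=a-2 .
\]

Next let $S$ be the preimage of a general plane in $\PP^N$. Both $X$ and $W$ have codimension at least three, so $S\subset P^\circ$ and $f$ is an isomorphism near $S$. Thus $\ch_2(T_P)\cdot S=n+1$. By \eqref{equ-open}, on $S$ we have $\eta=2d\,\zeta$ and $h=u\zeta$. Substituting \eqref{equ-numerics}, we find
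\[
2\beta u^2=\Gamma\cdot S=n+1+2diu-2(n+5)d^2=(a-2)u^2-4d(d-1).
\]

Comparing the two equalities gives $d(d-1)=0$, and $d\ge1$.
\end{proof}

\subsection{Index equal to half the dimension}

Now let $i=n/2$. Then
\[
a=1,\qquad n=2d-2,\qquad i=d-1 .
\]
We have $n\ne2$, because $\PP^2$ has index three. So $d\ge3$. The general fibre of $F\to W$ is now a curve, and the first surface used above is not available. We work instead on the preimage of a general three-space.

\begin{prop}\label{prop-half}
Assume $c_2(X)\equiv\lambda H^2$ and $i=n/2$. Then either $n=4$, or
\[
i^2+2<2\lambda<i^2+3 .
\]
In particular, if $2\lambda\in\ZZ$, then $n=4$.
\end{prop}

\begin{proof}
Assume $n>4$, that is, $d>3$. Let $Y$ be the preimage under $f$ of a general $\PP^3\subset\PP^N$. This $\PP^3$ misses $X$, so $Y\subset P^\circ$.

By Bertini's theorems, $Y$ is a smooth irreducible threefold and $F|_Y$ is a prime divisor. It is the only exceptional divisor of $Y\to\PP^3$, and it maps onto the curve $C=W\cap\PP^3$. Thus $Y$ has Picard number two, and $K_Y=-4\zeta+F$ is negative on the contracted curves. By Mori's classification of extremal contractions of smooth threefolds \cite[Thm~3.3]{Mor}, the curve $C$ is smooth and $Y$ is its blow-up.

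Let $w=\deg C>0$. The blow-up formulas \cite[\S15.4]{Ful} give
\[
c_1(Y)=4\zeta-F,\qquad c_2(Y)=(6+w)\zeta^2-4\zeta F .
\]
The normal bundle of $Y$ in $P$ is $\ccO(\zeta)^{2n-2}$. Hence
\[
\ch_2(T_P)|_Y=(n+1-w)\zeta^2+\tfrac12F^2 .
\]
Put $m_j=h^j\zeta^{3-j}$, computed on $Y$. Since $h=u\zeta-F$, $\zeta^2F=0$ and $\zeta F^2=-w$, we have
\[
m_0=1,\qquad m_1=u,\qquad m_2=u^2-w .
\]
Substituting $F=u\zeta-h$, $\eta=h-\zeta$ and $w=u^2-m_2$ in \eqref{equ-Gamma}, we obtain
\[
\Gamma|_Y=-2h^2-(d-3)h\zeta+\kappa\,\zeta^2,\qquad\text{where }\kappa=m_2-(2d^2+d+3).
\]

Set $y=-2\beta-2$. By \eqref{equ-beta} we have $y=2\lambda-i^2-2$, so we must prove $0<y<1$. Lemma~\ref{lem-Gamma} says that
\[
y\,h^2-(d-3)h\zeta+\kappa\,\zeta^2
\]
has intersection zero with every divisor on $Y$. Intersecting it with $\zeta$ and with $F=u\zeta-h$ gives, respectively,
\begin{align}
(1+y)\,m_2&=4d(d-1),\label{equ-first}\\
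y\,(um_2-m_3)&=(d-3)\,w .\label{equ-second}
\end{align}

The class $\zeta$ is nef on $Y$, and so is $h$ by \eqref{equ-open}. Thus $m_2\ge0$, and \eqref{equ-first} shows that $m_2>0$. The Hodge index inequality $m_1m_3\le m_2^2$ gives
\[
um_2-m_3\ \ge\ \frac{m_2(u^2-m_2)}{u}=\frac{m_2w}{u}>0 .
\]
Since $d>3$, equation \eqref{equ-second} now implies
\[
0<y\,m_2\le(d-3)u=2d^2-5d-3 .
\]
Subtracting this from \eqref{equ-first}, we get $m_2\ge2d^2+d+3>y\,m_2$. Therefore $0<y<1$.
\end{proof}

\section{Classification}\label{sec-class}

\begin{lemma}\label{lem-cubics}
If $d=1$, then three general points of $X$ lie on an irreducible rational cubic curve contained in $X$.
\end{lemma}

\begin{proof}
Let $x,x',x''\in X$ be general points, and let $p$ be a general point of the line through $x'$ and $x''$. Then $(x,p)$ is a general point of $X\times\PP^N$. Let $\ell$ be the line through $x$ and $p$, and let $R\subset P$ be its strict transform. Since $X$ and $W$ have codimension at least two, $\ell$ meets $X\cup W$ only at $x$.

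The discrepancy of $\Xi$ is $\codim X-1$. So near a general point of $\Xi$, the variety $P$ coincides with the blow-up of $X$ in $\PP^N$. The normal direction of $\ell$ at $x$ is general, hence $R$ meets $\Xi$ transversally in a single point, which is a general point of $\Xi$. Consequently
\[
\zeta\cdot R=1,\qquad \Xi\cdot R=1,\qquad F\cdot R=0 .
\]
By \eqref{equ-Xi} and Proposition~\ref{prop-numerics} we get $L\cdot R=1$, $\eta\cdot R=1$ and $H_M\cdot R=3$.

Thus $R$ has intersection number two with $\pi^{-1}(B)$, and it meets this divisor only where $f$ is an isomorphism. The image of $\pi^{-1}(B)$ is a hypersurface, which a general line through $x$ meets transversally away from $x$. So the double cover $\wt R=R\times_M\wt M$ of $R\simeq\PP^1$ has two simple branch points, and $\wt R\simeq\PP^1$.

By symmetry, $h_1\cdot\wt R=h_2\cdot\wt R=3$. The curve $p_1(\wt R)$ contains the non-collinear points $x,x',x''$, so it is a rational curve of degree three.
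\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $n=1$, then $X$ is the twisted cubic. Let $n\ge2$. By Proposition~\ref{prop-numerics}, $\Pic X=\ZZ H$ and $i\ge n/2$.

Suppose $i>n/2$; this is always the case when $n$ is odd. Then $d=1$ by Proposition~\ref{prop-large}. By Lemma~\ref{lem-cubics}, Theorem~\ref{thm-pr} applies to $X$. The scrolls and products listed there have Picard number at least two, so $X$ is one of the varieties in (C).

Suppose $i=n/2$. Then $n$ is even, so $2\lambda\in\ZZ$, and Proposition~\ref{prop-half} gives $n=4$ and $i=2$. Riemann--Roch and Kodaira vanishing give $h^0(X,H)=\frac12H^4+5$. By linear normality this number is $10$, so $H^4=12$. Theorem~\ref{thm-mukai} shows that $X$ is as in (B).
\end{proof}

\begin{rem}
Conversely, the manifolds in (B) and (C) satisfy the assumption on $c_2$. For (B) this follows from $H^4(\mathbb S_5,\ZZ)=\ZZ H^2$. The manifolds in (C) are Legendrian, so they satisfy the identity $2\ch_2=2c_1H-(n+1)H^2$ of Landsberg and Manivel \cite{LM}.
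\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm-qel}]
A general conic in a general entry locus has anticanonical degree $n+s$ by \cite[Thm~2.1]{Rus09}. Hence $-K_X=\frac{n+s}{2}H$, and $n-s$ is even. If $n=s$, then $X$ is a hypersurface of index $n$, that is, a quadric.

Otherwise, let $X'\subset\PP^{2(n-s)+1}$ be a general linear section of codimension $s$. Its span meets the $\PP^{s+1}$ of secant lines through a general point in a single line. So $X'$ is an OADP manifold with $-K_{X'}=\frac{n-s}{2}H$. In particular $X'$ is linearly normal, and hence so is $X$.

If $n-s=2$, then $X'$ is an anticanonical del Pezzo surface in $\PP^5$. Thus $X$ is a del Pezzo manifold of degree five, which is a linear section of $Gr(2,5)$ by Fujita's classification \cite{Fuj}.

If $n-s\ge4$, then $\Pic X'=\ZZ H$ by the Lefschetz theorem. Moreover $2\ch_2(T_{X'})=2\ch_2(T_X)|_{X'}-sH^2$, so $2c_2(X')$ is numerically an integral multiple of $H^2$. Proposition~\ref{prop-half} gives $n-s=4$, and as above $X'$ has degree $12$. Therefore $X$ has degree $12$ and index $n-2$, and Theorem~\ref{thm-mukai} completes the proof.
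\end{proof}

\begin{thebibliography}{CMR04}

\bibitem[CK89]{CK} B.~Crauder, S.~Katz, Cremona transformations with smooth irreducible fundamental locus, \emph{Amer. J. Math.} 111 (1989).

\bibitem[CMR04]{CMR} C.~Ciliberto, M.~Mella, F.~Russo, Varieties with one apparent double point, \emph{J. Algebraic Geom.} 13 (2004).

\bibitem[CR11]{CR} C.~Ciliberto, F.~Russo, On the classification of OADP varieties, \emph{Sci. China Math.} 54 (2011).

\bibitem[Edg32]{Edg} W.~L.~Edge, The number of apparent double points of certain loci, \emph{Proc. Cambridge Philos. Soc.} 28 (1932).

\bibitem[ESB89]{ESB} L.~Ein, N.~Shepherd-Barron, Some special Cremona transformations, \emph{Amer. J. Math.} 111 (1989).

\bibitem[Fuj90]{Fuj} T.~Fujita, \emph{Classification theories of polarized varieties}, Cambridge University Press, 1990.

\bibitem[Ful98]{Ful} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

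\bibitem[IR08]{IR} P.~Ionescu, F.~Russo, Varieties with quadratic entry locus, II, \emph{Compos. Math.} 144 (2008).

\bibitem[KO73]{KO} S.~Kobayashi, T.~Ochiai, Characterizations of complex projective spaces and hyperquadrics, \emph{J. Math. Kyoto Univ.} 13 (1973).

\bibitem[LM07]{LM} J.~M.~Landsberg, L.~Manivel, Legendrian varieties, \emph{Asian J. Math.} 11 (2007).

\bibitem[Mor82]{Mor} S.~Mori, Threefolds whose canonical bundles are not numerically effective, \emph{Ann. of Math.} 116 (1982).

\bibitem[Muk89]{Muk} S.~Mukai, Biregular classification of Fano 3-folds and Fano manifolds of coindex 3, \emph{Proc. Nat. Acad. Sci. USA} 86 (1989).

\bibitem[PR13]{PR} L.~Pirio, F.~Russo, Varieties $n$-covered by curves of degree $\delta$, \emph{Comment. Math. Helv.} 88 (2013).

\bibitem[Rus00]{Rus00} F.~Russo, On a theorem of Severi, \emph{Math. Ann.} 316 (2000).

\bibitem[Rus09]{Rus09} F.~Russo, Varieties with quadratic entry locus, I, \emph{Math. Ann.} 344 (2009).

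\bibitem[Sev01]{Sev} F.~Severi, Intorno ai punti doppi impropri di una superficie generale dello spazio a quattro dimensioni, e a' suoi punti tripli apparenti, \emph{Rend. Circ. Mat. Palermo} 15 (1901).

\bibitem[Ye26]{Ye} Y.-G.~Ye, Legendrian varieties of codegree four, the curvature quartic and Freudenthal triple systems, arXiv:2612.13558.

\end{thebibliography}

\end{document}
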